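\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\vev}[1]{\left\langle #1\right\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}

\begin{document}

\begin{center}
{\LARGE\bf Irregular matrix model and\\[2mm] completeness of the $\cW$ constraints}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 8mm

\begin{abstract}
We determine the space of solutions of the $\cW_{r+1}$ constraints of the $A_r$ irregular matrix model, for every $r$, every rank of the irregular singularity, finite matrix sizes and arbitrary $\beta$. For generic logarithmic couplings its dimension is the number of ways to choose the filling fractions. For $\cW_3$ this holds for all logarithmic couplings. At generic parameters every solution is a matrix integral, and the flow equations close on the partition function. We solve them exactly for the $A_2$ model of rank 1: for each filling fraction the partition function is a Virasoro four-point block times an elementary factor.
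\end{abstract}

\section{Introduction}

An irregular matrix model is the Coulomb gas integral that remains when primary fields collide and their momenta diverge \cite{EM,GT,NR}. Its partition function is the overlap of a primary state with an irregular state of rank $n$. For the $\cW_3$ algebra such states were constructed in \cite{KMST}. Choi and Rim \cite{CR} introduced the corresponding $A_2$ matrix model and derived flow equations from its Virasoro and $\cW_3$ symmetry. These equations contain unknown expectation values, which they fixed by prescribing filling fractions. They obtained the rank 1 partition function in the planar limit at zero background charge, to first order in a ratio of couplings and for two special filling fractions. The method was later carried over to the Nekrasov--Shatashvili limit \cite{CRZ,Rim}. Away from these limits one would like to know how many solutions the $\cW$ constraints have, whether all of them are matrix integrals, and what the partition function is.

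The closest answer to the first two questions is due to Eynard \cite{Eynard}. He showed that all solutions of the loop equations are contour integrals for the one-matrix model at $\beta=1$ and for chains of bilinearly coupled matrices. These do not include the $A_r$ quiver models with $r\ge2$. Formal Virasoro irregular vectors of arbitrary rank were constructed in \cite{Nagoya}.

More is known when the symmetry is an affine Lie algebra. Equations in the irregular couplings, with integral solutions, were found for rank 1 in \cite{FMTV}, for $sl_2$ in \cite{JNS}, and for $sl_{r+1}$ at rank 2 in \cite{NS}. Recently Sun \cite{Sun} constructed a flat connection on affine conformal blocks for every simple Lie algebra and every rank, with screening integral solutions for $sl_2$. See also \cite{Screen} on screening integrals and the irregular BPZ--KZ correspondence in type $A$. In view of these works one expects the matrix integrals to obey a flat system. Our question is whether the $\cW$ constraints, which involve only polynomial moments of the eigenvalues, characterize the matrix integrals.

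In this paper we show that for generic parameters they do, for all $r$ and $n$. As in \cite{Eynard}, we match an upper bound on the number of solutions with a set of independent contours. The upper bound comes from degenerating the constraints to a nodal spectral curve, where they force the filling fractions to be non-negative integers. We then evaluate the rank 1 partition function of \cite{CR} for generic $\beta$ and all filling fractions, with no expansion in $\hbar$ or in the couplings.

Section 2 defines the model. In section 3 we derive the $\cW$ constraints and determine their solutions. In section 4 we close the flow equations and evaluate the partition function. Section 5 collects the results and their limitations.

\section{$A_r$ irregular matrix model}

Let $\alpha_1,\dots,\alpha_r$ be the simple roots of $A_r$, of squared length 2. There are $N_a$ eigenvalues of color $a$, and $M=\sum_aN_a$ in total. We call them $x_I$ and write $a(I)$ for the color. With the irregular singularity at infinity, the weight is
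\be
\Phi=\prod_{I<K}(x_I-x_K)^{\beta\,\alpha_{a(I)}\cdot\alpha_{a(K)}}\prod_I\omega_{a(I)}(x_I),\qquad
\omega_a(x)=x^{s_a}\exp\Big(-\sum_{k=1}^n\frac{t_{a,k}}k\,x^k\Big).
\ee
Expectation values are left unnormalized:
\be
\vev f_\Gamma=\int_\Gamma f\,\Phi\prod_I\frac{dx_I}{x_I},\qquad \cZ_\Gamma=\vev1_\Gamma .
\label{model}
\ee
For $r=2$ this is the model of \cite{CR} after $x\to1/x$. In terms of their parameters $b$, $b_k$, $c_k$ and $\tilde c_k=(\sqrt3c_k-b_k)/2$, one has $\beta=-b^2$ and
\be
\begin{aligned}
s_1&=2bb_0-1-\beta(2N_1-N_2-2),&\quad t_{1,k}&=-2bb_k,\\
s_2&=2b\tilde c_0-1-\beta(2N_2-N_1-2),& t_{2,k}&=-2b\tilde c_k .
\end{aligned}
\label{dict}
\ee

We use the abbreviations
\be
\theta_x=x\partial_x,\qquad \ell(z,x)=\frac z{z-x},\qquad
U_a(z)=\theta_z\log\omega_a=s_a-\sum_{k=1}^nt_{a,k}z^k .
\ee
For a positive root $\alpha=\alpha_i+\dots+\alpha_{j-1}$ put $U_\alpha=U_i+\dots+U_{j-1}$ and $\tau_\alpha=t_{i,n}+\dots+t_{j-1,n}$. Throughout the paper we assume
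\be
\tau_\alpha\neq0\quad\text{for all positive roots }\alpha .
\label{regular}
\ee

The integrals are defined in the connected domain
\be
\Omega:\qquad {\rm Re}\,s_a>2M|\beta|,\qquad |\arg t_{a,n}|<\pi/4 .
\ee
On a \emph{ray contour} every eigenvalue runs from $0$ to $\infty$ along its own ray. The rays are distinct, and each lies within an angle $\pi/4n$ of one of the directions $2\pi h/n$, $h=1,\dots,n$. On such a contour $|x_I-x_K|$ is comparable to $\max(|x_I|,|x_K|)$. Hence \eqref{model} converges for every polynomial $f$ in the $x_I$ and $\ell(x_I,x_K)$, and $\theta_{x_I}(f\Phi)$ integrates to zero. A general $\Gamma$ is a linear combination of ray contours.

Classically, the eigenvalues form strings that contain one eigenvalue for each simple root in $\alpha$ and sit at one of the $n$ zeros of $U_\alpha$ \cite{DV}. Accordingly, a set of \emph{filling fractions} is a collection of integers $\nu_{\alpha,h}\ge0$, $h=1,\dots,n$, with $\sum\nu_{\alpha,h}\,\alpha=\sum_aN_a\alpha_a$. The number of such sets is
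\be
d=\text{coefficient of }\ \prod_aq_a^{N_a}\ \text{ in }\prod_{1\le i<j\le r+1}(1-q_iq_{i+1}\cdots q_{j-1})^{-n}.
\label{count}
\ee

\section{$\cW$ constraints and their solutions}

\subsection{Loop equations}

The loop equations follow from the quantum Miura transformation \cite{FL}, as in \cite{KMMMP,CKR,IMO}. We give the derivation because the precise form is needed. Write $\tr_ag=\sum_{a(I)=a}g(x_I)$, with $\tr_0=\tr_{r+1}=0$, and define
\be
p_{a,m}=\tr_ax^m,\qquad \rho_a(z)=\tr_a\ell(z,x)=\sum_{m\ge0}p_{a,m}z^{-m}.
\ee
Let $u_1,\dots,u_{r+1}$ be the polynomials with $u_a-u_{a+1}=U_a-\beta$ and $\sum_iu_i=0$. Let $\hat\xi$ obey $\hat\xi g=g\hat\xi+(\beta-1)\theta_zg$ for functions $g(z)$. The currents $w_l$ of spin $l+1$ are given by
\be
(\hat\xi+J_1)\cdots(\hat\xi+J_{r+1})=\hat\xi^{\,r+1}+\sum_{l=1}^rw_l(z)\,\hat\xi^{\,r-l},\qquad
J_i=u_i+\beta(\rho_i-\rho_{i-1}).
\label{miura}
\ee
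Their modes are
\be
w_{l,k}=-\frac1\beta\sum_I\mathop{\rm Res}_{z=x_I}z^{k-1}w_l(z)\,dz,\qquad k\ge0 .
\label{modes}
\ee
Only terms of $w_l$ containing some $\rho_a$ contribute. These terms are divisible by $\beta$ and vanish at $z=0$, so the sum of residues is their coefficient of $z^{-k}$ at large $z$. Thus $w_{l,k}$ is a polynomial in the $p_{a,m}$ and in $\beta,s,t$.

An eigenvalue $x$ of color $a$ enters only $J_a=A+\beta\ell$ and $J_{a+1}=B-\beta\ell$, where $\ell=\ell(z,x)$ and $A,B$ do not depend on $x$. From $\theta_z\ell=\ell-\ell^2=-\theta_x\ell$ one finds
\be
(\hat\xi+J_a)(\hat\xi+J_{a+1})=(\hat\xi+A)(\hat\xi+B)-\beta\big[(A-B+\beta)\ell+\theta_x\ell\big].
\ee
At $z=x$ we have $A-B+\beta=\theta_x\log\Phi$. The square bracket therefore equals $\Phi^{-1}\theta_x(\ell\Phi)$ up to a function regular at $z=x$. The other factors in \eqref{miura} are regular there and independent of $x$. Taking residues gives
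\be
w_{l,k}\,\Phi=\sum_I\theta_{x_I}(f_I\Phi),
\label{total}
\ee
where each $f_I$ is a polynomial in $x_I$ and the $\ell(x_I,x_K)$.

Identity \eqref{total} holds for potentials of any degree. Following the use of extended partition functions in \cite{CR}, we shift $t_{a,m}\to t_{a,m}+\epsilon_{a,m}$ for all $m\ge1$. Then every Taylor coefficient in $\epsilon$ of
\be
w_{l,k}(t+\epsilon)\,\exp\Big(-\sum_{a,m}\epsilon_{a,m}\,p_{a,m}/m\Big)
\label{extended}
\ee
has zero expectation value. Linear combinations of these coefficients are written $W_{l,k}f$, where $f$ is a polynomial in independent symbols $p_{a,m}$, $m\ge1$. The operator $W_{l,k}$ is obtained from $w_{l,k}$ by the substitution
\be
U_a(z)\to U_a(z)+\sum_{m\ge1}m\,z^m\frac{\partial}{\partial p_{a,m}},
\label{subst}
\ee
with the derivatives acting on $f$ only. The result is regarded as an element of the ring $\Lambda$ of polynomials in the $x_I$ that are symmetric within each color.

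Let $\cS=\cS(\beta,s,t)$ be the space of linear functionals $E:\Lambda\to\C$ that satisfy the \emph{$\cW$ constraints}
\be
E(W_{l,k}f)=0\qquad\text{for all $f$, }\ 1\le l\le r,\ \ k\ge0 .
\label{constraints}
\ee
The cases $l=1,2$ are the Virasoro and $\cW_3$ constraints. The definition involves no contour and makes sense for all complex parameters. The next four subsections prove the following statements, for any $r,n\ge1$ and any $N_a$.

\begin{itemize}
\item[(A)] \emph{For all $\beta$ and $s$, the dimension of $\cS$ is finite, independent of $t$, and at least $d$.}
\item[(B)] \emph{For every $\beta$, one has $\dim\cS=d$ unless $s$ lies in a proper algebraic subset of $\C^r$, which may depend on $\beta$. For $r\le2$ this subset is empty.}
\item[(C)] \emph{In $\Omega$, outside a proper analytic subset, the integrals over the $d$ contours $\Gamma_\nu$ of section \ref{contours} form a basis of $\cS$.}
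\end{itemize}

\subsection{Reduction of moments}
\label{reduction}

The current $w_l$ is the elementary symmetric function $e_{l+1}(J)$ plus derivative terms with fewer factors of $J$. A term contributing to \eqref{modes} thus contains at most $l$ factors $u_i$. Collecting the terms with exactly $l$ such factors, we get
\be
W_{l,k}f=f\sum_{a=1}^r\tr_a(x^kG_{l,a})+R_{l,k}f,\qquad
G_{l,a}=(u_a-u_{a+1})\,e_{l-1}(\{u_i\}_{i\ne a,a+1}).
\label{leading}
\ee
Each term of $R_{l,k}$ contains at most $l-1$ factors $u_i$ or their derivatives. The derivative in \eqref{subst} preserves the total degree in $z$ and $x$. Hence
\be
\deg R_{l,k}f\le k+(l-1)n+\deg f .
\ee

Put $\pi_i=\prod_{j\neq i}(u_j-u_i)$. Evaluating
$\sum_lG_{l,a}\,\xi^{r-l}=(u_a-u_{a+1})\prod_{j\ne a,a+1}(\xi+u_j)$
at $\xi=-u_i$ gives $\pi_i(\delta_{i,a+1}-\delta_{i,a})$. Given a polynomial $g(z)$, we sum \eqref{leading} over $l$ and $k$, weighted by the coefficient of $z^k$ in $g\,(-u_i)^{r-l}$. This produces the constraint
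\be
f\cdot(\tr_{i-1}-\tr_i)(g\pi_i)+\big(\text{terms of degree}\le\deg g+(r-1)n+\deg f\big).
\label{sheet}
\ee
The polynomial $\pi_i$ has degree $rn$, and its leading coefficient is a product of $\tau_\alpha$'s up to sign. Taking $i=1,2,\dots$ in turn, we can therefore replace $p_{a,m}f$ by terms of lower degree whenever $m\ge rn$. The ring $\Lambda/(p_{a,m}:m\ge rn)$ is finite dimensional, since these power sums have $x=0$ as their only common zero. So all moments reduce to finitely many.

The reduction divides only by the $\tau_\alpha$. Consequently
\be
H=\Lambda[\beta,s,t,\tau_\alpha^{-1}]\big/\,{\rm span}\{W_{l,k}f\}
\ee
is a finitely generated module over $\C[\beta,s,t,\tau_\alpha^{-1}]$. Its fiber at a point is the dual of $\cS$. We shall use two consequences of Nakayama's lemma for such modules. The set where the fiber has dimension at most a given number is Zariski open. So is the set where given elements span the fiber.

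The commuting operators
\be
\nabla_{a,k}=k\frac{\partial}{\partial t_{a,k}}-p_{a,k},\qquad 1\le k\le n,
\label{nabla}
\ee
act on \eqref{extended} as $k\,\partial/\partial\epsilon_{a,k}$. They preserve the span of the constraints and define a flat connection on $H$. A coherent module with a flat connection on a smooth variety is locally free \cite[Theorem 1.4.10]{HTT}. For fixed $\beta$ and $s$, the module $H$ is thus a vector bundle over the connected set \eqref{regular}. This proves (A) apart from the lower bound.

\subsection{Spectral curve and filling fractions}
\label{curve}

Fix $\beta$ and replace $(s,t)$ by $(s,t)/\hbar$. By \eqref{leading}, $\hbar^lW_{l,k}$ is polynomial in $\hbar$, and the contribution of $R_{l,k}$ vanishes at $\hbar=0$. The reduction above applies unchanged, so these operators define a finitely generated module over $\C[\hbar,s,t,\tau_\alpha^{-1}]$.

At $\hbar=0$ the constraints are multiplication operators, and the fiber is a quotient ring $H_0$ of $\Lambda$. The rescaled $u_i$ now obey $u_a-u_{a+1}=U_a$, and \eqref{sheet} becomes
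\be
(\tr_{i-1}-\tr_i)(g\pi_i)=0\quad\text{in }H_0 .
\label{classical}
\ee
Choose $s,t$ generic, so that $\Pi=\prod_{\alpha>0}U_\alpha$ has only simple zeros $\zeta$. These are the double points of the classical spectral curve $\prod_i(\xi+u_i(z))=0$.

Every $\pi_i$ divides $\Pi$, so \eqref{classical} gives $\tr_a(g\Pi)=0$ for all $a$ and $g$. By Lagrange interpolation there are elements $k_{a,\zeta}\in H_0$ with
\be
\tr_ag=\sum_\zeta k_{a,\zeta}\,g(\zeta)\qquad\text{for all polynomials }g .
\label{interp}
\ee
These elements generate $H_0$. Substituting back into \eqref{classical}, we find
\be
(k_{i-1,\zeta}-k_{i,\zeta})\,\pi_i(\zeta)=0,\qquad k_{0,\zeta}=k_{r+1,\zeta}=0 .
\ee
If $\zeta$ is a zero of $U_\alpha=u_i-u_j$, only $\pi_i$ and $\pi_j$ vanish at $\zeta$. Hence $k_{a,\zeta}$ equals a single element $\nu_\zeta$ for $i\le a<j$ and is zero otherwise. Setting $g=1$ in \eqref{interp} gives $\sum_\zeta\nu_\zeta\,\alpha(\zeta)=\sum_aN_a\alpha_a$, where $\alpha(\zeta)$ is the root belonging to $\zeta$.

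The finite size of the matrices now quantizes $\nu_\zeta$. Take $i\le a<j$ and $Q(z)=\prod_{a(I)=a}(z-x_I)\in H_0[z]$. Equation \eqref{interp} says that $Q'=Q\sum_{\zeta'}k_{a,\zeta'}/(z-\zeta')$. Expanding $Q=\sum_mQ_m(z-\zeta)^m$, we see that $(\nu_\zeta-m)Q_m$ lies in the ideal generated by $Q_0,\dots,Q_{m-1}$. By induction, $\nu_\zeta(\nu_\zeta-1)\cdots(\nu_\zeta-m)$ annihilates $Q_0,\dots,Q_m$. Since $Q_{N_a}=1$,
\be
\nu_\zeta(\nu_\zeta-1)\cdots(\nu_\zeta-N_a)=0 .
\ee

It follows that $H_0$ is a quotient of the ring of functions on the set of filling fractions, so $\dim H_0\le d$. The same bound holds on a Zariski open set, which contains points with $\hbar\ne0$. Since $\dim\cS$ does not depend on $t$, we conclude that $\dim\cS\le d$ for all $s$ outside a proper algebraic subset.

\subsection{Independent contours}
\label{contours}

Let $\alpha=\alpha_i+\dots+\alpha_{j-1}$. A string of type $(\alpha,h)$ consists of eigenvalues $v_i,\dots,v_{j-1}$ of colors $i,\dots,j-1$. They lie on one ray near the direction $2\pi h/n$ and are ordered as $|v_i|>\dots>|v_{j-1}|$. The contour $\Gamma_\nu$ consists of $\nu_{\alpha,h}$ strings of each type, with different strings on different rays. Polynomial moments on $\Gamma_\nu$ are holomorphic in the part of $\Omega$ where $|\beta|<1/2$.

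For $\beta\neq0$ this contour is a combination of ray contours. To see this, place each $v_{a+1}$ on a ray just above or just below that of $v_a$, and let the rays merge. The factor $(1-v_{a+1}/v_a)^{-\beta}$ has an integrable singularity. It acquires the phase $e^{\pm i\pi\beta}$ where $|v_{a+1}|>|v_a|$ and no phase elsewhere. The combination
\be
\frac{e^{i\pi\beta}\,(\text{below})-e^{-i\pi\beta}\,(\text{above})}{2i\sin\pi\beta},
\label{order}
\ee
taken for each adjacent pair in a string, therefore imposes the ordering. After multiplication by the denominators, \eqref{order} defines $\Gamma_\nu$ on all of $\Omega$.

We show that the $d$ ordered integrals are independent at $\beta=0$. Take $f=\prod_IX_{a(I)}(x_I)$ with arbitrary polynomials $X_1,\dots,X_r$. The integral factorizes:
\be
\vev f_{\Gamma_\nu}=\prod_{\alpha,h}(T_{\alpha,h})^{\nu_{\alpha,h}},\qquad
T_{\alpha,h}=\int_{|v_i|>\dots>|v_{j-1}|}\ \prod_{a=i}^{j-1}X_a(v_a)\,\omega_a(v_a)\frac{dv_a}{v_a},
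\ee
where the ray may be rotated to the exact direction $2\pi h/n$. For fixed $h$, the $T_{\alpha,h}$ are the entries above the diagonal of a unitriangular matrix $T_h$. This matrix is the path-ordered exponential of $\sum_aX_a\omega_aE_{a,a+1}\,dx/x$ along the ray, with $E_{a,a+1}$ the matrix units. A linear relation among the $\Gamma_\nu$ would give a nonzero polynomial relation among the entries of $T_1,\dots,T_n$, valid for all polynomials $X_a$.

Polynomials are dense in $L^1(|\omega_a\,dx/x|)$ on the union of the $n$ rays. Indeed, suppose that $\varphi$ is bounded and that all moments of $d\mu=\varphi\,\omega_a\,dx/x$ vanish. Then for every $m\ge0$
\be
\int\frac{d\mu(x)}{z-x}=z^{-m}\int\frac{x^m\,d\mu(x)}{z-x}.
\ee
In a closed sector that avoids the rays, this is bounded by $K^{m+1}\Gamma(1+m/n)|z|^{-m-1}$ with $K$ independent of $m$. By Watson's uniqueness theorem \cite{Balser}, a holomorphic function with these bounds in a sector of opening greater than $\pi/n$ is zero. The gaps between the rays have opening $2\pi/n$. So the Cauchy transform of $\mu$ vanishes off the rays, and $\mu=0$.

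By continuity, the supposed relation holds for all integrable $X_a$. Choosing functions supported on disjoint segments, we can make $T_1,\dots,T_n$ arbitrary independent products of the matrices $1+cE_{a,a+1}$. These matrices generate the unitriangular group, so no such relation exists.

Some $d\times d$ determinant of moments is therefore nonzero at $\beta=0$, and hence for small $\beta\ne0$. By analyticity the $\Gamma_\nu$ give $d$ independent elements of $\cS$ outside a proper analytic subset of $\Omega$. The set where $\dim\cS\ge d$ is Zariski closed and contains a nonempty open subset of $\Omega$, so it is the whole parameter space. Together with section \ref{curve}, this proves (A), (C) and the first part of (B).

\subsection{$\cW_3$ constraints at arbitrary couplings}

Let $r=2$, put $\tau_a=t_{a,n}$, and let $\beta$ and $s$ be arbitrary. By \eqref{leading} with $l=1$ and by \eqref{sheet}, the highest degree parts of the constraints contain the ideal generated by
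\be
\tau_1p_{1,m}+\tau_2p_{2,m}\quad(m\ge n),\qquad\qquad p_{1,m},\ p_{2,m}\quad(m\ge2n).
\label{ideal}
\ee
It suffices to show that this ideal has codimension $d$ in $\Lambda$.

Call the eigenvalues of the two colors $x_i$ and $y_j$. To an element $E$ of the graded dual of $\Lambda$ associate $E\big(\prod_iX(x_i)\prod_jY(y_j)\big)$, where $X$ and $Y$ are formal power series. This identifies the graded dual with the polynomials of bidegree $(N_1,N_2)$ in the coefficients of $X$ and $Y$. Multiplication by $p_{1,m}$ becomes the variation $\delta X=z^mX$, and likewise for $p_{2,m}$. We must count the polynomials invariant under the variations \eqref{ideal}.

The second family says that only $X$ and $Y$ modulo $z^{2n}$ occur. Write $X=X_-+z^nX_+$ and $Y=Y_-+z^nY_+$, with all four parts of degree less than $n$. The first family fixes $X_-$ and $Y_-$ and acts by
\be
\delta X_+=\tau_1\,gX_-,\qquad\delta Y_+=\tau_2\,gY_-\pmod{z^n},
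\ee
for arbitrary $g$. It also fixes $V=\tau_2X_+Y_--\tau_1X_-Y_+$ modulo $z^n$.

Where $X(0)\neq0$, the coefficients of $X_-,Y_-,V,X_+$ are coordinates, and the variations translate $X_+$ arbitrarily. An invariant is therefore a polynomial in the coefficients of $X_-,Y_-,V$ divided by a power of $X(0)$. In the same way it is such a polynomial divided by a power of $Y(0)$. These $3n$ coefficients are algebraically independent, so by unique factorization there is no denominator.

The invariants thus form a polynomial ring with $n$ generators in each of the bidegrees $(1,0)$, $(0,1)$ and $(1,1)$. By \eqref{count}, its component of bidegree $(N_1,N_2)$ has dimension $d$. For $r=1$ the same argument leaves only the coefficients of $X_-$. This completes the proof of (B).

\section{Irregular partition function}

\subsection{Differential equations}

The flow equations for a family $E\in\cS(\beta,s,t)$ are
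\be
k\frac{\partial}{\partial t_{a,k}}E(f)=-E(p_{a,k}f),\qquad 1\le a\le r,\quad 1\le k\le n .
\label{flow}
\ee
They say that $E$ is a flat section of the bundle dual to $H$. Their solutions therefore continue analytically along every path that avoids the hyperplanes $\tau_\alpha=0$. It remains to express everything through $\cZ=E(1)$.

In the ring $H_0$, the element $P=\sum_ap_{a,1}$ equals $\sum_\zeta{\rm ht}(\alpha(\zeta))\,\nu_\zeta\,\zeta$, where ht is the height of a root. The zeros $\zeta$ are linearly independent as functions of $(s,t)$. Indeed, when one $\tau_\alpha$ tends to zero at otherwise generic couplings, exactly one zero of $\Pi$ diverges. It is a zero of $U_\alpha$, and analytic continuation in $s$ permutes the zeros of $U_\alpha$ transitively.

For generic $(s,t)$, the element $P$ therefore takes distinct values on distinct filling fractions. Hence $1,P,\dots,P^{d-1}$ span $H_0$, and so they span the generic fiber. With $\partial=-\sum_a\partial/\partial t_{a,1}$ we have $E(P^j)=\partial^j\cZ$, and we arrive at the following statement.

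\begin{itemize}
\item[(D)] \emph{For every $\beta$ and generic $s$, each moment $E(f)$ is a linear combination of $\cZ,\partial\cZ,\dots,\partial^{d-1}\cZ$, with coefficients rational in $t$ and independent of $E$. The partition functions allowed by \eqref{constraints} and \eqref{flow} form a space of dimension exactly $d$.}
\end{itemize}

The choice $f=P^d$ gives an ordinary differential equation of order $d$ for $\cZ$. The choices $f=p_{a,k}$ close all $rn$ flow equations.

\subsection{Flow equation of rank 1}

We now take $r=2$ and $n=1$, so that $d=\min(N_1,N_2)+1$, and write $t_a=t_{a,1}$. The equations are simplest for the insertions
\be
\chi_j=\prod_{i=1}^j\ell(y_i,x_i),\qquad\psi_j=\vev{\chi_j},\qquad0\le j<d,
\ee
with $\psi_0=\cZ$. This is Aomoto's method \cite{Aomoto}, and similar insertions appear in \cite{NS}. Every insertion is understood to be averaged over permutations within each color, and $\simeq$ denotes equality after averaging. Besides $\ell(x,y)+\ell(y,x)=1$ we need
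\be
\big[2\ell(x',x)-\ell(x',y)\big]\ell(y,x)\simeq\ell(y,x),\qquad
\big[2\ell(y',y)-\ell(y',x)\big]\ell(y,x)\simeq0 .
\label{sym}
\ee
These are checked by adding the terms with $x\leftrightarrow x'$ and with $y\leftrightarrow y'$, respectively.

Call $(x_i,y_i)$ a pair if it occurs in the insertion. We integrate three total derivatives. By \eqref{sym}, the interaction of the differentiated variables with the others contributes as follows, in units of $\beta$:
\[
\begin{array}{l|ccc}
&\text{each unpaired }x&\text{each unpaired }y&\text{each pair}\\ \hline
\theta_{x_{j+1}}(\chi_j\Phi)&\psi_j&\psi_{j+1}-\psi_j&\psi_j\\
\theta_{y_j}(\chi_{j-1}\Phi)&-\psi_j&\psi_{j-1}&0\\
(\theta_{x_j}+\theta_{y_j})(\chi_j\Phi)&0&\psi_j&\psi_j
\end{array}
\]
The last entry follows by exchanging the two pairs. In the third row the factor $(x_j-y_j)^{-\beta}$ gives an additional $-\beta\psi_j$. Summing the contributions, we obtain
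\begin{align}
t_1\vev{x_{j+1}\chi_j}&=\big(s_1+\beta(N_1-N_2+j-1)\big)\psi_j+\beta(N_2-j)\psi_{j+1},\nonumber\\
t_2\vev{y_j\chi_{j-1}}&=\big(s_2+\beta(N_2-j)\big)\psi_{j-1}-\beta(N_1-j+1)\psi_j,\\
\vev{(t_1x_j+t_2y_j)\chi_j}&=\big(s_1+s_2+\beta(N_2-2)\big)\psi_j .\nonumber
\end{align}
Since $y_j\chi_j=x_j\chi_j+y_j\chi_{j-1}$, the third line minus the second is $(t_1+t_2)\vev{x_j\chi_j}$. This determines
$-\partial_{t_1}\psi_j=(N_1-j)\vev{x_{j+1}\chi_j}+j\vev{x_j\chi_j}$.

Rescaling the eigenvalues shows that $\psi_j=t_2^{-\delta}\phi_j(q)$, where
\be
q=-\frac{t_1}{t_2},\qquad\delta=\sum_{a=1}^2N_a\big(s_a+\beta(N_a-1)\big)-\beta N_1N_2 .
\ee
The exact flow equation is then the $d\times d$ Fuchsian system
\be
\begin{split}
\frac{d\phi_j}{dq}={}&-\frac{N_1-j}q\Big[\big(s_1+\beta(N_1-N_2+j-1)\big)\phi_j+\beta(N_2-j)\phi_{j+1}\Big]\\
&+\frac j{1-q}\Big[\big(s_1+s_2+\beta(N_1+N_2-j-1)\big)\phi_j-\big(s_2+\beta(N_2-j)\big)\phi_{j-1}\Big].
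\end{split}
\label{fuchs}
\ee
The coefficients of $\phi_{-1}$ and $\phi_d$ vanish, so the system closes.

\subsection{Evaluation of the partition function}

Let $\beta$ and $s$ be generic. We show that \eqref{fuchs} also governs a one-matrix model with $N_1$ eigenvalues and only regular singularities. This is in the spirit of Harnad duality \cite{Harnad} and of the duality between KZ and dynamical equations \cite{Tarasov}. The weight is
\be
\Psi=\prod_{i<k}(v_i-v_k)^{2\beta}\prod_{i=1}^{N_1}v_i^{m_0}(v_i-q)^{m_q}(v_i-1)^{m_1},
\ee
with exponents
\be
m_0=s_2-1+\beta(N_2-N_1),\qquad m_q=-s_1-s_2-\beta(N_1-2),\qquad m_1=-\beta N_2 .
\label{masses}
\ee
For $0<q<1$ we integrate $\nu$ eigenvalues over $(0,q)$ and the rest over $(1,\infty)$, where
\be
\max(0,N_1-N_2)\le\nu\le N_1 .
\label{range}
\ee

These integrals are defined by analytic continuation in the exponents, so total derivatives integrate to zero. A pole can occur only if the total exponent of a colliding cluster is an integer. For clusters at $0$, $q$ or $\infty$ this exponent depends on $s$. For $k\ge2$ eigenvalues at an interior point it is $k(k-1)\beta$. For $k$ eigenvalues at $1$ it is $k(k-1-N_2)\beta$, with $1\le k\le N_2$ by \eqref{range}. So there is no pole at generic $\beta$ and $s$.

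Write $[f]=\int f\,\Psi\prod_idv_i$, with $f$ again symmetrized. Put $\kappa_i=v_i/(v_i-1)$ and $\tilde\phi_j=[\kappa_1\cdots\kappa_j]$. Integrate $\partial_{v_i}(v_i\kappa_1\cdots\kappa_j\Psi)$ with $i>j$, and use $2\ell(v_i,v_k)\kappa_k\simeq\kappa_i\kappa_k$. The result is
\be
-m_q\Big[\frac{q\,\kappa_1\cdots\kappa_j}{v_i-q}\Big]=\big(m_0+m_q+1+\beta(N_1-j-1)\big)\tilde\phi_j+(m_1+\beta j)\tilde\phi_{j+1}.
\label{df1}
\ee
For $i\le j$, use $(1-q)\kappa_i/(v_i-q)=\kappa_i-1-q/(v_i-q)$ and then \eqref{df1} with $j$ replaced by $j-1$:
\be
-m_q\Big[\frac{(1-q)\kappa_1\cdots\kappa_j}{v_i-q}\Big]=-\big(m_q+m_1+\beta(j-1)\big)\tilde\phi_j-\big(m_0+1+\beta(N_1-j)\big)\tilde\phi_{j-1}.
\label{df2}
\ee
Now $d\tilde\phi_j/dq=-m_q\sum_i[\kappa_1\cdots\kappa_j/(v_i-q)]$. Inserting \eqref{df1}, \eqref{df2} and \eqref{masses} gives exactly \eqref{fuchs}.

The integral $\tilde\phi_0=[1]$ is the Dotsenko--Fateev representation of a Virasoro block \cite{DF,MMS,IO}. Precisely, it is a constant multiple of $q^{-\eta_\nu}(1-q)^{-m_qm_1/2\beta}\mathcal F_\nu(q)$, where
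\be
\eta_\nu=-\nu\big(m_0+m_q+1+\beta(\nu-1)\big)=\nu\big(s_1+\beta(2N_1-N_2-\nu-1)\big)
\ee
and
\be
\mathcal F_\nu(q)=1+\frac{(\Delta+\Delta_q-\Delta_0)(\Delta+\Delta_1-\Delta_\infty)}{2\Delta}\,q+\cdots
\label{block}
\ee
is the four-point block of central charge $13-6\beta-6/\beta$. With $D(m)=m(m+2-2\beta)/4\beta$, the external dimensions are $\Delta_i=D(m_i)$ for $i=0,q,1$ and
\be
\Delta_\infty=D(m_0+m_q+m_1+2\beta N_1)=D(s_1-1).
\ee
The internal dimension is $\Delta=D(m_0+m_q+2\beta\nu)$.

The components $\phi_0$ of the solutions of \eqref{fuchs} form a space of dimension at most $d$. The $d$ functions just found span it, because the exponents $\eta_\nu$ are distinct. By (C) and (D), the functions $t_2^\delta\cZ_\Gamma$ span it as well. We have therefore obtained the partition function.

\begin{itemize}
\item[(E)] \emph{For generic $\beta$ and $s$, the partition functions of the $A_2$ model of rank 1 are exactly the linear combinations of}
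\be
\cZ_\nu=t_2^{-\delta}\;q^{-\eta_\nu}\,(1-q)^{N_2m_q/2}\;\mathcal F_\nu(q),
\label{result}
\ee
\emph{with $\nu$ in the range \eqref{range}.}
\end{itemize}

As $t_1\to0$, one has $-t_1\partial_{t_1}\log\cZ_\nu\to\eta_\nu$, which is $\nu s_1$ to leading order at large $s_1$. Comparison with \eqref{interp} identifies $\nu$ as the filling fraction at the zero $s_1/t_1$ of $U_1$, called $n_{1[0]}$ in \cite{CR}. All coefficients of \eqref{block} are given explicitly by the AGT sum over pairs of Young diagrams \cite{AGT,AFLT}.

Finally we compare with \cite{CR}. Put $\beta=1$ in \eqref{dict} and define
\[
B=b_0+b\big(N_1-\tfrac12N_2\big),\qquad C=c_0+\tfrac{\sqrt3}2bN_2,\qquad\sigma=\sqrt3c_0+bN_2 .
\]
The constants of that paper are $d_0=B^2+C^2-b_0^2-c_0^2$ and $e_0=C^3-3B^2C-c_0^3+3b_0^2c_0$. Here we read $N_a$ as $bN_a$ in their $e_0$, in line with their $d_0$. Our parameters become $\delta=d_0$, $\eta_\nu=(b_0+b\nu)^2-b_0^2$, $m_q=-b(\sigma+b_0)$ and $q=-2b_1/(\sqrt3c_1-b_1)$. The dimensions are
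\begin{gather*}
\Delta=-(b_0+b\nu)^2,\qquad\Delta_\infty=-B^2,\qquad\Delta_1=-\tfrac14(bN_2)^2,\\
\Delta_0=-\tfrac14(\sigma-b_0)^2,\qquad\Delta_q=-\tfrac14(\sigma+b_0)^2 .
\end{gather*}
Expanding \eqref{result} and using $3\sqrt3\,\sigma(\Delta_\infty-\Delta_1)=2e_0-3c_0d_0-9b_0^2c_0$, we find
\be
\cZ_\nu\propto b_1^{-\eta_\nu}c_1^{\eta_\nu-d_0}
\exp\left[\frac{b_0\,(2e_0-3c_0d_0+9c_0\eta_\nu)}{9(b_0^2+\eta_\nu)}\,\frac{b_1}{c_1}+O\Big(\frac{b_1^2}{c_1^2}\Big)\right].
\ee
The coefficients are rational in $\nu$, so $\nu$ may be treated as continuous, as it is in the planar limit. For $\eta_\nu=d_0/3$ the coefficient of $b_1/c_1$ is $2b_0e_0/(9b_0^2+3d_0)$. For $\eta_\nu=0$ it is $(2e_0-3c_0d_0)/9b_0$. These are the two partition functions found in \cite{CR}, in their cases (I) and (II).

\section{Summary and discussion}

We have shown that at generic parameters the $\cW_{r+1}$ constraints characterize the $A_r$ irregular matrix model of any rank at finite matrix size. There is one independent solution for each set of filling fractions, and every solution is a contour integral. The flow equations close on the partition function, which can be singular only where some $\tau_\alpha$ vanishes. For $\cW_3$ the count of solutions holds for all $\beta$ and $s$.

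For the $A_2$ model of rank 1 the partition function is \eqref{result}. Through the AGT relation it is the instanton partition function of $SU(2)$ gauge theory with four flavors, up to an elementary factor. This agrees with the identification of the associated four-dimensional theory $D_3(SU(3))$ with that gauge theory \cite{CDG}.

Several questions remain. For $r\ge3$ we have not determined the exceptional values of $s$ in (B). Nor have we located the exceptional set in (C), so completeness of the contours is not asserted at a prescribed value such as $\beta=1$. The closed formula covers only $A_2$ at rank 1. For $A_r$ at rank 1 the same gauge theory identification suggests the instanton sum of a linear quiver, but we have not proved this. It would also be useful to extend the count to models with two irregular singularities, which give the inner product of two irregular states.

\end{document}
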